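\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Clustering One Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hartigan--Wong method for $k$-means clustering repeatedly transfers one
point to another cluster, provided that this lowers the sum of squared
distances to the cluster means. Manthey and van Rhijn found $n$ points on a
line, in about $n/2$ clusters, on which the method can take exponentially many
steps. They asked whether a bounded number of clusters would do. For Lloyd's
method it would not.

We show that four clusters on the line, or two in the plane, allow
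$2^{\Omega(n)}$ steps. On the other hand, two clusters on the line allow at most
$6n^4$ steps, and with $k$ clusters in $\R^d$, greedy or random transfers finish
in $n^{O(kd)}$. The slow examples are counters whose digits all share the same
few clusters.
\end{abstract}

\section{The Problem}

Suppose that $n$ points in $\R^d$, not necessarily distinct, have been divided
into $k$ nonempty clusters. The \emph{cost} of the clustering is the sum, over
all points, of the squared distance from the point to the mean of its cluster.
A transfer of one point to another cluster is a \emph{move} if it strictly
lowers the cost, and a sequence of moves is a \emph{run}. The
\emph{Hartigan--Wong method} makes moves, in any order, until none is left.

A point may well move away from the nearest mean. In the clustering
$\{0,4\},\{7\}$ the point $4$ is closer to $2$ than to $7$, yet transferring it
lowers the cost from $8$ to $4.5$, because both means respond to the transfer.

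In general, suppose $x$ leaves a cluster of size $a\ge2$ and mean $c$ for a
cluster of size $b$ and mean $c'$. Expanding the squares shows that the cost
falls by
\begin{equation}\label{eq:gain}
\frac{a}{a-1}\,|x-c|^2-\frac{b}{b+1}\,|x-c'|^2 ,
\end{equation}
which we call the \emph{gain} of the transfer. A point that is alone in its
cluster has no move. One case of (\ref{eq:gain}) will be especially useful. If
$a=m+1$ and $b=m$, and the two clusters have sums $S$ and $T$ before the
transfer, then $m(m+1)$ times the gain is
\begin{equation}\label{eq:even}
|(m+1)x-S|^2-|mx-T|^2=\ip{x-S+T}{\,(2m+1)x-S-T}.
\end{equation}

No clustering can occur twice, so every run has fewer than $k^n$ moves. Our
question is whether exponentially long runs really occur when $k$ and $d$ are
both fixed.

\section{History}

The method goes back to Hartigan \cite{H} and to Hartigan and Wong \cite{HW};
we use the name, as \cite{MR} does, for the local search with no prescribed
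order of moves. Its better-known relative is Lloyd's method \cite{L}, which
sends all the points to their nearest means at once and then recomputes the
means. Telgarsky and Vattani \cite{TV} compared the two, and showed that single
transfers can improve clusterings at which Lloyd's method is stuck, but not
conversely.

Lloyd's method can be slow. Arthur and Vassilvitskii \cite{AV} gave a
superpolynomial example, and Vattani \cite{V} an exponential one in the plane.
Such examples are impossible for fixed $k$ and $d$, because Lloyd's method
visits only Voronoi clusterings, and there are only $n^{O(kd)}$ of those
\cite{IKI}. This argument says nothing about single transfers, which can pass
through clusterings of any shape.

The closest work to ours is that of Manthey and van Rhijn \cite{MR}. Following
Vattani, they build a chain of gadgets in which each gadget restarts its smaller
neighbor twice. The result is a run of length $2^{\Omega(n)}$ on the line, with
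$n=4m-3$ points and $2m-1$ clusters. Every gadget has clusters of its own, and
they ask whether fewer clusters, perhaps $O(1)$, could be enough. Later Manthey,
Morawietz, van Rhijn and Sommer \cite{MMRS} proved that finding a clustering
with no moves is PLS-complete already for $k=2$, but there the dimension grows
with $n$. Etscheid and R\"oglin \cite{ER} studied single transfers for Max-Cut
with squared Euclidean distances; as we recall, their paper includes
exponentially long runs in the plane for that different objective.

Our counters have a parallel in the analysis of ``homing'' by Elizalde and Winkler
\cite{EW}. They summarize a permutation by a code in the symbols $+$, $-$ and
$0$, which is read as a positional number, and they assemble their longest runs
from \emph{firings}: sequences of steps with a very simple net effect on the
code. We borrow the term, and the sums of our clusters can be described similarly. The points come in levels
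of rapidly increasing size, and each level contributes one symbol. A level whose
symbol is $0$ is invisible to the smaller points, so it needs no clusters of its
own. While it fires, its symbol becomes $+$ or $-$, and the smaller points can
be pushed back to where they started. The idea of restarting a smaller level
twice is that of \cite{V,MR}.

\section{Outline}

Section~\ref{sec:fast} is about short runs. We show that greedy moves, and also
random ones, finish in $n^{O(kd)}$ steps, and that with two clusters on the line
every run is short.

In Section~\ref{sec:plane} we construct runs of length $2^{\Omega(n)}$ with two
clusters in the plane. In Section~\ref{sec:line} we do the same with four
clusters on the line, which answers the question of Manthey and van Rhijn in its
original setting. Section~\ref{sec:final} collects the results and lists what is
still open, and the Appendix contains one deferred proof.

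\section{Fast Runs}\label{sec:fast}

Call a move \emph{greedy} if no available move has a larger gain. Although a run
need not visit any Voronoi clusterings, greedy moves drive its cost quickly
toward the cost of one.

Given centers $c_1,\dots,c_k$, assign each point to the nearest center, breaking
ties by least index. We call the result a \emph{Voronoi clustering}; its empty
clusters, if any, cost nothing. It is determined by the signs of the
$n\binom k2$ quadratic polynomials $|x-c_i|^2-|x-c_j|^2$ in the $kd$ coordinates
of the centers. Hence a given point set has at most $n^{O(kd)}$ Voronoi
clusterings \cite{IKI,PR}.

\begin{lemma}\label{lem:voronoi}
Let $C$ be a clustering whose greedy move has gain $g$, and let $V$ be the
Voronoi clustering determined by the means of $C$. Then
$0\le\cost(C)-\cost(V)\le 3n^3g$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_k$ be the means of $C$. Suppose that $x$ lies in $C_i$ and in
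$V_j$ with $j\ne i$, so that $|x-c_j|\le|x-c_i|$. Either $C_i=\{x\}$ and both
distances are $0$, or by (\ref{eq:gain}) the transfer of $x$ to $C_j$ gains at
least $|x-c_i|^2/n$. In both cases
\[
|x-c_j|^2\le|x-c_i|^2\le ng .
\]

We pass from $\cost(C)$ to $\cost(V)$ in two stages. Reassigning the points,
with the centers held still, saves between $0$ and $n^2g$. Replacing each $c_j$
by the mean of $V_j$, where $V_j$ is nonempty, then saves
\[
\frac1{|V_j|}\Bigl|\sum_{x\in V_j}(x-c_j)\Bigr|^2 .
\]
Since $\sum_{x\in C_j}(x-c_j)=0$, the inner sum is a signed sum of $t_j$ vectors
of length at most $\sqrt{ng}$, where $t_j$ is the size of the symmetric
difference of $C_j$ and $V_j$. We have $t_j\le n$ and $\sum_j t_j\le2n$, so the
second stage saves at most $2n^3g$.
\end{proof}

To get a bound that does not depend on the coordinates, we use a lemma of
Goemans, which appears in Radzik \cite{R}.

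\begin{lemma}[Goemans]\label{lem:goemans}
Let $z\in\R^p$, and let $y_1,\dots,y_q\in\{-1,0,1\}^p$ satisfy
$0<\ip{y_{i+1}}{z}\le\frac12\ip{y_i}{z}$ for all $i<q$. Then $q=O(p\log p)$.
\end{lemma}

\begin{theorem}\label{thm:greedy}
No run contains more than $n^{O(kd)}$ greedy moves.
\end{theorem}

\begin{proof}
For a clustering $C$, let $v$ be the largest cost of a Voronoi clustering that
does not exceed $\cost(C)$, and call $\cost(C)-v$ the \emph{excess}. The run
falls into $n^{O(kd)}$ epochs in which $v$ is constant. Within an epoch every
move lowers the excess, and by Lemma~\ref{lem:voronoi} a greedy move lowers it by
at least the fraction $1/(3n^3)$. Thus $3n^3$ greedy moves either halve the
excess or end the epoch. Only the last clustering of an epoch can have excess
$0$.

Now the cost of a clustering is
\[
\sum_x|x|^2-\sum_i\ \sum_{x,x'\in C_i}\frac{\ip{x}{x'}}{|C_i|}.
\]
So the excess is always a combination, with coefficients $-1$, $0$ and $1$, of
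the $n^3$ numbers $\ip{x}{x'}/r$, where $1\le r\le n$. By
Lemma~\ref{lem:goemans} it can be halved only $O(n^3\log n)$ times while
remaining positive. Each epoch therefore has $O(n^6\log n)$ greedy moves.
\end{proof}

A move chosen uniformly from those available is greedy with probability at least
$1/(nk)$. The expected length of a random run is thus at most $nk$ times the
bound of the theorem, and we obtain:

\begin{corollary}\label{cor:fast}
From any clustering, the greedy rule stops after $n^{O(kd)}$ moves, and the
uniformly random rule stops after $n^{O(kd)}$ moves in expectation.
\end{corollary}

In the smallest case, no care is needed in choosing the moves.

\begin{theorem}\label{thm:two}
With two clusters on the line, every run has at most $6n^4$ moves.
\end{theorem}

\begin{proof}
See Appendix.
\end{proof}

One more dimension, or two more clusters, will be enough to destroy any such
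bound.

\section{Slow Runs in the Plane}\label{sec:plane}

\begin{theorem}\label{thm:plane}
For every $L\ge1$ there are $6L+3$ points in the plane, in two clusters, that
admit a run of at least $6(2^L-1)$ moves.
\end{theorem}

We will make the points count in binary. Put
\[
a_j=12^j,\qquad M=12^{L+1},\qquad h_j=11a_j^2/M\qquad(1\le j\le L).
\]
The clusters are $P$ and $Q$. The origin and $(M,0)$ stay in $P$, and $(-M,0)$
stays in $Q$. The other points form $3L$ \emph{pairs} $\{y,-y\}$, each with one
member in $P$ and one in $Q$. We describe the state of a pair by naming its
member in $P$. Thus $|P|=|Q|+1$, the sum of all the points is $0$, and the sum
of $P$ minus the sum of $Q$ is
\[
D=(D_1,D_2)=(2M,0)+2\sum_{\text{pairs}}y .
\]
To \emph{flip} a pair is to exchange its two members.

\begin{lemma}\label{lem:flip}
A pair in state $y$ can be flipped by two moves whenever $\ip{y}{D}<0$.
\end{lemma}

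\begin{proof}
We apply (\ref{eq:even}) with $S+T=0$. The gain of transferring $y$ from $P$ to
$Q$ has the sign of $\ip{y-D}{y}$, which is positive. Now $Q$ is the larger
cluster, and $D$ has become $D-2y$. The gain of transferring $-y$ from $Q$ to $P$
has the sign of $\ip{D-3y}{-y}$, which is also positive.
\end{proof}

For each $j$ from $1$ to $L$, \emph{level $j$} consists of three pairs. Each is
either \emph{loaded} or \emph{spent}, according to this table.
\[
\begin{array}{l|ccc}
 & \text{first pair} & \text{middle pair} & \text{last pair}\\ \hline
\text{loaded} & (-h_j,\,a_j) & (-h_j,\,-2a_j) & (-h_j,\,a_j)\\
\text{spent}  & (h_j,\,-a_j) & (h_j,\,2a_j)   & (h_j,\,-a_j)
\end{array}
\]
A level is called loaded or spent if all three of its pairs are. Since
$6\sum_jh_j<M$, we always have
\[
M<D_1<3M .
\]

The \emph{symbol} of a level is the sign of its contribution to $D_2$. Loaded
levels and spent levels both have symbol $0$. If we flip the pairs of a loaded
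level $j$ in order, its contribution becomes $-4a_j$, then $+4a_j$, and then $0$
again. The levels below $j$, whatever their state, contribute at most
$\sum_{i<j}8a_i<a_j$ in absolute value.

\begin{lemma}\label{lem:fireplane}
Suppose that level $j$ is loaded, all lower levels are spent, and every higher
level is either loaded or spent. Then there is a run of $6j$ moves that leaves
level $j$ spent, all lower levels loaded, and the higher levels unchanged.
\end{lemma}

\begin{proof}
Flip, in this order,
\begin{enumerate}
\item the first pair of level $j$;
\item the middle pairs of all lower levels;
\item the middle pair of level $j$;
\item the first and last pairs of all lower levels;
\item the last pair of level $j$.
\end{enumerate}
We check the hypothesis of Lemma~\ref{lem:flip}. The higher levels have symbol
$0$, so $|D_2|<5a_j$ throughout. In steps 1, 3 and 5, therefore,
\[
\ip{y}{D}<-h_jM+2a_j\cdot5a_j=-a_j^2<0 .
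\]
During step 2, level $j$ has symbol $-$ and $D_2<-3a_j$, while the pair to be
flipped, at some level $i<j$, has second coordinate $2a_i$. During step 4, level
$j$ has symbol $+$ and $D_2>3a_j$, while the pair has second coordinate $-a_i$.
In both cases
\[
\ip{y}{D}<3Mh_i-3a_ia_j\le33a_i^2-36a_i^2<0 .\qedhere
\]
\end{proof}

We call this run \emph{firing} level $j$. Read a loaded level as the binary digit
$0$ and a spent level as $1$, with level $1$ least significant. Then firing the
lowest loaded level adds one to the number displayed. Starting with all levels
loaded we can fire $2^L-1$ times, and Theorem~\ref{thm:plane} follows.

\section{Slow Runs on the Line}\label{sec:line}

In the plane, the first coordinate paid for the moves and the second told the
small points which way to go. On the line a single coordinate has to do both
jobs, and we make room for this with two more clusters.

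\begin{theorem}\label{thm:line}
For every $L\ge1$ there are $40L+21$ points on the line, in four clusters, that
admit a run of at least $28\cdot2^L$ moves.
\end{theorem}

Put
\[
m=10L+5,\qquad n=4m+1,\qquad R=8m+5,\qquad M=R^{2L+1}.
\]
The clusters are $C_0,C_1,C_2,C_3$, with subscripts taken modulo $4$; we picture
them arranged in a ring. Cluster $C_l$ contains an \emph{anchor} at $(-1)^lM$,
which never moves. All other points have absolute value at most $2R^{2L}$, so
their absolute values add up to less than $M$. At every moment one cluster, the
\emph{heavy} one, has $m+1$ points and the other three have $m$. Each of our
moves takes a point from the heavy cluster to one of its two neighbors in the
ring, which then becomes heavy.

The \emph{merit} of a non-anchor point $x$ in $C_l$ is $(-1)^lx$. It changes sign
when $x$ goes to a neighboring cluster. Let $e_l$ be the total merit of $C_l$,
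and call $e_l-e_{l'}$ the \emph{slope} from $C_l$ to its neighbor $C_{l'}$.

\begin{lemma}\label{lem:slope}
Transfer a non-anchor point from the heavy cluster $C_l$ to a neighbor $C_{l'}$,
where its merit will be $\eta$. This adds $\eta$ to both $e_l$ and $e_{l'}$. It
is a move if and only if, before the transfer,
\[
(e_l-e_{l'})+(2m+1)\eta>0 .
\]
\end{lemma}

\begin{proof}
The first claim holds because the point had merit $-\eta$ in $C_l$. For the
second, let $\sigma=(-1)^{l'}$. In (\ref{eq:even}) we have $x=\sigma\eta$,
$S=-\sigma(M+e_l)$ and $T=\sigma(M+e_{l'})$, so the gain has the sign of
\[
(2M+\eta+e_l+e_{l'})\,\bigl((2m+1)\eta+e_l-e_{l'}\bigr).
\]
The first factor is positive.
\end{proof}

Thus a point can always go where its merit is large and positive. It can also be
made to go where its merit is negative, provided that the slope is steep enough.
We will use large points to create slopes and small points to ride down them.
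The difficulty is that the heavy cluster advances by one at every move, so each
small point needs a ride of its own. We must provide more rides than we use
large points.

The points are arranged in levels $0,1,\dots,2L$. Level $0$ consists of $17$
points at the origin, four in each cluster and a fifth in $C_0$. Each of the
other levels has four \emph{arcs}: these are $l\to l+1$ for an even level, and
$l\to l-1$ for an odd one.

A \emph{$q$-kit} at level $j\ge1$ has, for each arc $l\to l'$ of that level,
\[
\text{one point at }(-1)^{l'}R^j\qquad\text{and}\qquad
q\text{ points at }2(-1)^{l'}R^j .
\]
We say that these points have \emph{size} $1$ and $2$ respectively. Such a point
is \emph{loaded} when it is in $C_l$ and \emph{spent} when it is in $C_{l'}$, and
a kit is loaded or spent if all its points are. A loaded kit contributes
$-(2q+1)R^j$ to every $e_l$, and a spent kit contributes $+(2q+1)R^j$. In either
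state it has $q+1$ points in each cluster, and \emph{it contributes nothing to
any slope}.

Every odd level consists of two 2-kits, and every even level $j\ge2$ consists of
one 3-kit. When all kits are loaded or spent, each cluster holds
$1+4+(6+4)L=m$ points, apart from the extra one in $C_0$.

\begin{lemma}\label{lem:fireline}
Suppose that $C_0$ is heavy and that every kit is loaded or spent. Let $K$ be a
loaded $q$-kit at level $j$, and if $j\ge2$, suppose that all kits at level $j-1$
are spent. Then there is a run of $12q+4$ moves that spends $K$ and loads all
kits at level $j-1$. The other kits, and the number of level-$0$ points in each
cluster, end up unchanged, and $C_0$ is heavy again.
\end{lemma}

\begin{proof}
The relabeling $l\mapsto-l$ fixes $C_0$ and preserves parity, so we may assume
that the arcs of level $j$ are $l\to l+1$. Number the letters of the word
\[
110\;(200)^{4q-1}\;2011
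\]
from $0$ to $12q+3$. At step $t$ we transfer a point from $C_t$ to $C_{t+1}$. If
letter $t$ is $1$ or $2$, we take a loaded point of $K$ of that size. If it is
$0$, we take a \emph{passenger}: a point of level $j-1$ that has not yet moved in
this run.

We first check that the right points are available. The 1's are in positions
$0$, $1$, $12q+2$ and $12q+3$, and the 2's are in positions $3,6,\dots,12q$. So
each arc is traveled once with the letter $1$, $q$ times with the letter $2$, and
$2q$ times with the letter $0$. In particular every point of $K$ is spent exactly
once.

If $j\ge2$, each cluster starts with exactly $2q$ points of level $j-1$. Indeed,
below a 2-kit lies one 3-kit, with four points in each cluster, and below a 3-kit
lie two 2-kits, with six. These points are spent and their arcs run opposite to
ours, so the ride loads them all. If $j=1$, then $q=2$, and each cluster sends
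four level-$0$ points and receives four.

It remains to show that each transfer is a move. Let $d_lR^j$ be the contribution
of $K$ to the slope $e_l-e_{l+1}$; at the start, every $d_l$ is $0$. By
Lemma~\ref{lem:slope}, a step from $C_t$ with letter $s$ adds $s$ to $d_{t+1}$,
subtracts $s$ from $d_{t-1}$, and leaves $d_t$ and $d_{t+2}$ alone. Hence
$d_{l+2}=-d_l$ at all times. Define the \emph{code} just before step $t$ to be
$(\alpha,\beta)=(d_t,d_{t+1})$. The step then changes the code by the rule
\[
(\alpha,\beta)\longmapsto(\beta+s,\,-\alpha).
\]
Writing $+$ and $-$ for $1$ and $-1$, we can follow it through the whole word:
\[
\begin{array}{c|ccc|ccc|cccc|c}
s      & 1&1&0 & 2&0&0 & 2&0&1&1 & \text{end}\\ \hline
\alpha & 0&+&+ & -&+&+ & -&+&+&0 & 0\\
\beta  & 0&0&- & -&+&- & -&+&-&- & 0
\end{array}
\]
The block $200$ takes the code $(-,-)$ to itself, so it may be repeated any
number of times. We see that $\alpha\ge-1$ at every step, and that $\alpha=1$
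whenever a passenger moves.

Kits other than $K$ at levels $j$ and above contribute nothing to the slope. The
lower levels have at most $2m+1$ points in $C_t\cup C_{t+1}$, each of absolute
value at most $2R^{j-1}$. Since $2(2m+1)R^{j-1}<R^j/2$, we get
\[
e_t-e_{t+1}>\left(\alpha-\tfrac12\right)R^j .
\]
A point of $K$ has $\eta\ge R^j$, so for it
\[
(e_t-e_{t+1})+(2m+1)\eta>\left(2m+1-\tfrac32\right)R^j>0 .
\]
A passenger has $|\eta|\le2R^{j-1}$ and moves when $\alpha=1$, so for it
\[
(e_t-e_{t+1})+(2m+1)\eta>\tfrac12R^j-2(2m+1)R^{j-1}>0 .
\]
By Lemma~\ref{lem:slope} every transfer is a move. The number of steps is a
multiple of $4$, so the run ends with $C_0$ heavy.
\end{proof}

We call this run \emph{firing} the kit $K$. To prove Theorem~\ref{thm:line},
start with the kit at level $2L$ loaded and all others spent. As long as there is
a loaded kit, fire one at the lowest level that has one; the hypotheses of
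Lemma~\ref{lem:fireline} then hold each time. Every firing at an even level loads
two kits on the level below, and every firing at an odd level $j\ge3$ loads one.
So level $2L-1$ has two firings, level $2L-2$ has two, level $2L-3$ has four, and
so on down to level $1$, which has $2^L$. Each of these last firings takes $28$
moves, and the theorem is proved.

\medskip

Nothing in either construction depends on points coinciding. A run is certified
by finitely many strict inequalities, so it survives a small perturbation that
makes all the points distinct. The examples also extend to larger $k$, by adding
clusters that take no part, and to larger $d$, by adding coordinates equal to
$0$.

\section{Conclusions}\label{sec:final}

Fix $k\ge2$ and $d\ge1$, and consider the longest Hartigan--Wong run on at most
$n$ points. Its length is $2^{\Theta(n)}$ if $d\ge2$ or $k\ge4$, and polynomial
if $d=1$ and $k=2$. Thus the bound $n^{O(kd)}$ for Lloyd's method has no
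counterpart for arbitrary single transfers. It is recovered when the transfers
are chosen greedily or at random, so for fixed $k$ and $d$ no instance can be
exponentially slow under every rule.

We have not settled the one remaining case, three clusters on the line. Our
four-cluster runs, like those of \cite{MR}, are free to choose the destination of
a point as well as the point itself. In the plane, with two clusters, only the
order of the points is chosen. We do not know whether scanning the points in a
fixed cyclic order can be exponentially slow for fixed $k$ and $d$.

Manthey and van Rhijn also ask whether every clustering on the line can be
finished by some run of length polynomial in $n$ and $k$.
Corollary~\ref{cor:fast} gives such a run for each fixed $k$, but the question
remains open when $k$ grows with $n$.

\section{Appendix}

\noindent
{\bf Theorem \ref{thm:two}}. {\it With two clusters on the line, every run has at
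most $6n^4$ moves.}

\begin{proof}
Translate the points so that their sum is $0$. Let one cluster $P$ have size $p$
and sum $S$, and put $g_p=\sqrt{p(n-p)}$. The cost is $\sum_x x^2-nS^2/g_p^2$, so
a transfer is a move exactly when it increases
\[
f=|S|/g_p .
\]
We set aside the first move, after which $S\ne0$.

Call a move a \emph{reversal} if it changes the sign of $S$. Suppose that a
reversal transfers $x$ and takes $p,f$ to $p',f'$. Then $|x|=fg_p+f'g_{p'}$, so
\[
f<\frac{|x|}{g_p+g_{p'}}<f' .
\]
The middle quantity has at most $n(n-2)$ possible values, and $f$ passes each of
them at most once. Hence there are at most $n(n-2)$ reversals.

Now consider a stretch of moves with no reversal. By exchanging the names of the
clusters we may assume that $S>0$. Put $\gamma_i=g_{i+1}-g_i$. A move that adds
$x$ to $P$, taking its size from $i$ to $i+1$, must have $x>f\gamma_i$. A move
that removes $x$, taking the size from $i+1$ to $i$, must have $x<f\gamma_i$. In
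both cases $f$ is the value before the move.

For real $y$, let $r(y)$ be the number of points less than $y$ plus half the
number equal to $y$. If $x$ is one of the points and $x\ne y$, then $r(x)-r(y)$
has the sign of $x-y$ and absolute value at least $\frac12$. Give the clustering
the weight
\[
w=\sum_{x\in P}r(x)-\sum_{i=1}^{p-1}r(f\gamma_i),
\]
so that $|w|\le n^2$. With $f$ held at its old value, each move raises $w$ by at
least $\frac12$. Updating $f$ may lower $w$ again. But $f$ only increases, so each
$r(f\gamma_i)$ changes monotonically, and by at most $n$ in all. The updates
therefore lower $w$ by a total of at most $n^2$, and the stretch has at most
$2(2n^2+n^2)=6n^2$ moves.

There are at most $n(n-2)+1=(n-1)^2$ stretches, so the whole run has at most
$1+n(n-2)+6n^2(n-1)^2\le6n^4$ moves.
\end{proof}

\end{document}
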